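\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\R}{\mathcal{R}}

\title{Amalgams of nilpotent groups of class three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when an amalgam is weakly or strongly embeddable in an arbitrary
variety of nilpotent groups of class at most three. This extends the criteria
of B.~Maier and A.~Magidin for class two. If the variety has finite exponent
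and one factor is finite, the criterion reduces to a finite list of forbidden
configurations in the other factor; it follows that the variety has a model
companion. For every $c\geq4$ we exhibit a variety of class $c$ and finite
exponent in which both of these conclusions fail.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Our purpose is to carry the embeddability criteria of B.~Maier
\cite{maier1,maier2} and A.~Magidin \cite{magidin} from class two to class
three, and to show that criteria of this kind stop there. Write $\N_c$ for
the variety of nilpotent groups of class at most $c$. Magidin's theorem covers
the subvarieties of $\N_2$. Theorem~\ref{main} covers all subvarieties of
$\N_3$, with no hypothesis on torsion or on the number of generators. When the
exponent is finite and one factor is a fixed finite group, Magidin's
conditions amount to a single first-order sentence about the other factor and
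its commutator subgroup. We prove the analogous statement in class three
(Theorem~\ref{finite}), and disprove it in every higher class
(Theorem~\ref{nogo}).

The identity element of a group is $e$. We put $[x,y]=x^{-1}y^{-1}xy$ and
$[x,y,z]=[[x,y],z]$. The lower and upper central series are $\gamma_i(G)$ and
$Z_i(G)$, and $G^k$ is the subgroup generated by the $k$-th powers. An element
of infinite order is said to have order $0$, and congruence modulo $0$ is
equality. For every integer $q$ we put $\binom q2=q(q-1)/2$.

An \emph{amalgam} $(A,B;D)$ is a pair of groups $A,B$ with a common subgroup
$D$. It is \emph{weakly embeddable} in a variety $\V$ if $A$ and $B$ have
embeddings into one $\V$-group which agree on $D$. It is \emph{strongly
embeddable} if, in addition, the two images can be made to meet only in the
image of $D$. As in \cite{magidin}, we look for \emph{internal} conditions,
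which can be tested by computing in $A$ and in $B$.

The first criterion for $\N_2$ is due to Wiegold \cite{wiegold}. Maier's
simpler conditions rest on one observation: if $a^q$ and $b^q$ lie in $D$
modulo commutators, then $[a,b]^q$ can be computed both in $A$ and in $B$, and
the answers must agree. In higher class, the results known to us concern
situations where such roots cause no trouble. Maier treated torsion-free
groups of class three \cite{maier3}, and groups of class $c$ and prime
exponent $p>c$ \cite{maierp}; see also the work of d'Elb\'ee, M\"uller, Ramsey
and Siniora \cite{dmrs1,dmrs2}. There the issue is to find central series of
$A$ and $B$ that agree on $D$.

Amalgams are also the main tool in the study of existentially closed groups.
A model companion is known to exist for class two and finite exponent
(Saracino and Wood \cite{sw}), for class $c$ and prime exponent $p>c$
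\cite{maierp}, and for the variety of groups of exponent three (Ishida, Mizuno
and Takeuchi \cite{imt}). Corollary~\ref{companion} gives one for every
variety of finite exponent and class at most three. Theorem~\ref{nogo} gives
locally finite nilpotent varieties that have none.

We write abelian commutator subgroups additively whenever this is convenient.
The following identities are standard.

\begin{proposition}\label{ids}
In a group of class at most three, the commutator subgroup is abelian, and
$[x,y,z]$ is a trilinear function of the classes of $x,y,z$ modulo it.
Moreover:
\begin{itemize}
\item[(a)] $[xy,z]=[x,z]+[y,z]+[x,z,y]$;
\item[(b)] $[x^q,y]=q[x,y]+\binom q2[x,y,x]$;
\item[(c)] $[x,y,z]=[z,y,x]+[x,z,y]$.
\end{itemize}
The Jacobi identity {\rm(c)} holds in every metabelian group.
\end{proposition}

The subvarieties of $\N_3$ were classified by J\'onsson \cite{jonsson} and
Remeslennikov \cite{rem}. Each is defined within $\N_3$ by laws
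\begin{equation}\label{laws}
x^m=[x,y]^n=[x,y,z]^r=[x,y,y]^s=e,
\end{equation}
where we always take $m,n,r,s$ to be the orders of $x$, $[x,y]$, $[x,y,z]$,
$[x,y,y]$ in the relatively free group. We denote the variety by $(m,n,r,s)$.
Thus $\N_3=(0,0,0,0)$, the groups of exponent three form $(3,3,3,1)$, and
Magidin's variety $(m,n)$ is $(m,n,1,1)$.

The next example shows an obstruction that has no counterpart in class two.

\begin{example}\label{guiding}
Let $H$ be the class two group generated by $x,y$, subject only to $z=[y,x]$
having order two. Let $A=\langle a\rangle\times H$ with $a$ of infinite order,
and let $D$ be the abelian subgroup $\langle a^2,x^2,y,z\rangle$. Let
$B=D\rtimes\langle b\rangle$, where $b$ has infinite order, $[a^2,b]=y$, and
$b$ centralizes $x^2,y,z$. Then $B/D$ is torsion-free, so Maier's observation
gives no information. However, in a group of class three containing the
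amalgam we would have
\[z=[a^2,b,x]=[a,b,x^2]=[x^2,b,a]+[a,x^2,b]=0.\]
So $(A,B;D)$ is not weakly embeddable in $\N_3$.
\end{example}

Section~1 collects preliminary results. In Section~2 we prove the criterion,
recover the class two case, and write out the case of exponent three.
Section~3 treats finite exponent, and Section~4 treats higher class.

\section{Preliminary results}

Throughout Sections 1--3, $\V=(m,n,r,s)$.

\subsection*{Laws}

We need the classification in the following form, and include the short proof.

\begin{lemma}[cf.\ \cite{jonsson,rem}]\label{lawlemma}
We have $s\mid r\mid 3s$ and $r\mid n\mid m$. In $\N_3$ the law $[x,y,y]^s=e$
is equivalent to
\begin{equation}\label{engel}
s[x,y,z]=s[z,x,y].
\end{equation}
Every law of $\V$ that lies in the commutator subgroup of the free group
follows, in $\N_3$, from the last three laws in \eqref{laws}. If
$i[x,y]+j[x,y,x]+k[x,y,y]=0$ is a law of $\V$, then $n\mid i$.
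\end{lemma}

\begin{proof}
Linearizing $s[x,y,y]=0$ gives \eqref{engel}, and putting $x=y$ in
\eqref{engel} gives the converse. The Jacobi identity now yields $r\mid3s$.
The other divisibilities are clear.

By setting variables equal to $e$, a commutator law splits into laws of the
forms $j[x,y,z]+k[x,z,y]=0$ and $i[x,y]+j[x,y,x]+k[x,y,y]=0$. In the first
case the substitutions $z=x$ and $y=x$ show that $s$ divides $j$ and $k$. By
\eqref{engel} the law then becomes $(j-k)[x,y,z]=0$, so $r\mid j-k$. In the
second case, linearizing in $y$ gives the law $(i+k)[x,y,z]+k[x,z,y]=0$, so
$s\mid k$. By symmetry $s\mid j$, and hence $n\mid i$.
\end{proof}

\subsection*{Amalgamated coproducts}

Let $(A,B;D)$ be an amalgam of $\V$-groups. Define
\[D_2=(D\cap A')(D\cap B'),\qquad A_2=A'D_2,\qquad A_3=[A_2,A]A_2^{\,r},
\qquad \bar A=A/A_2.\]
The \emph{mirror image} of a definition or formula is obtained by exchanging
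the roles of $A$ and $B$; in this way we define $B_2$, $B_3$ and $\bar B$.
Unless another modulus is shown, congruences in $A$ are modulo $A_2$ and
congruences in $B$ are modulo $B_2$. Since $D\cap A_2=D_2=D\cap B_2$, the
group $\bar D=D/D_2$ is a subgroup of both $\bar A$ and $\bar B$. Put
$X=\bar A/\bar D$ and $Y=\bar B/\bar D$.

If a $\V$-group contains the amalgam, then $A_2$ and $B_2$ lie in its
commutator subgroup. So a necessary condition for weak embeddability is
\begin{equation}\label{central}
A_3\subseteq Z(A)\qquad\text{and}\qquad B_3\subseteq Z(B).
\end{equation}
Equivalently, $D\cap B'\subseteq Z_2(A)$ and $(D\cap B')^r\subseteq Z(A)$,
together with the mirror images. \emph{Assume \eqref{central} for the rest of
this subsection.} Then $A_2=A'(D\cap B')$ is abelian of exponent dividing $n$,
and so is $B_2$.

Let $P=A*_DB$ be the ordinary amalgamated free product, and let $Q=P/P'$. Then
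$Q$ is the abelian amalgamated sum of $\bar A$ and $\bar B$ over $\bar D$. In
particular
\begin{equation}\label{abelian}
A\cap P'=A_2,\qquad B\cap P'=B_2,\qquad \bar A\cap\bar B=\bar D\ \text{ in }Q,
\qquad Q/\bar D=X\times Y.
\end{equation}
Let $M$ be the largest quotient of $P$ that lies in $\N_3$ and satisfies the
last three laws in \eqref{laws}. By Lemma~\ref{lawlemma}, $x\mapsto x^m$ is an
endomorphism of $M$. It kills $A$ and $B$, so $M\in\V$. Thus $M$ is the
amalgamated coproduct in $\V$, and the amalgam is weakly (resp.\ strongly)
embeddable in $\V$ exactly when $M$ realizes such an embedding. Note that
$M/M'=Q$.

Write $I(G)$ for the augmentation ideal of $\Z G$. Put $\Lambda=\Z Q$ and
$I=I(Q)$. The group $W=P'/P''$ is a right $\Lambda$-module, with
$w(g-1)=[w,g]$, and
\begin{equation}\label{Mprime}
M'=W/(WJ+\mathcal E),\qquad J=n\Lambda+rI+I^2.
\end{equation}
Here $\mathcal E$ is generated by the elements $s([x,y,z]-[z,x,y])$. By
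trilinearity, it is enough to let $x,y,z$ run over a set of generators of $P$
modulo $P'$.

\begin{lemma}\label{MV}
There is an exact sequence of $\Lambda$-modules
\[D_2\otimes_{\Z\bar D}\Lambda\longrightarrow
(A_2\otimes_{\Z\bar A}\Lambda)\oplus(B_2\otimes_{\Z\bar B}\Lambda)
\longrightarrow W\longrightarrow I(X)\otimes I(Y)\longrightarrow0.\]
The first map is the difference of the inclusions, the second is their sum,
and the third takes $[a,b]$ to $(a-1)\otimes(b-1)$.
\end{lemma}

\begin{proof}
Take the Mayer--Vietoris sequence for the homology of $A*_DB$ with
coefficients in $\Lambda$ \cite[VII.9]{brown}. By Shapiro's lemma and
\eqref{abelian}, its $H_1$-terms are the first three modules displayed. The
next map after $W$ has image the kernel of $\Z[X\times Y]\to\Z Y\oplus\Z X$,
which is $I(X)\otimes I(Y)$. Up to sign, this connecting map is the
restriction to $P'$ of the derivation $\delta\colon P\to\Z[X\times Y]$ with
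$\delta(a)=0$ for $a\in A$ and $\delta(b)=b-1$ for $b\in B$. Finally,
$\delta([a,b])=-(a-1)(b-1)$.
\end{proof}

\subsection*{Adjoining roots and commutators}

\begin{lemma}\label{twoterm}
Let $q_1,\dots,q_t$ be nonzero integers. Every integer solution of
$\sum\lambda_iq_i=0$ is a sum of solutions with at most two nonzero entries.

Consequently, suppose that we adjoin to an abelian group $G$ a generator $c$
with relations $q_ic=g_i\in G$. If $\lambda g_i=\lambda'g_j$ whenever
$\lambda q_i=\lambda'q_j$, then $G$ embeds in the resulting abelian group, and
$c$ has order $\gcd(q_1,\dots,q_t)$ modulo $G$.
\end{lemma}

\begin{proof}
The first assertion can be checked after localizing at each prime. There one
of the $q_i$ divides all the others, and the assertion is clear. For the
second, the kernel of the map from $G$ consists of the sums $\sum\lambda_ig_i$
with $\sum\lambda_iq_i=0$.
\end{proof}

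The next lemma is needed only for Corollary~\ref{companion}. For exponent
three, compare \cite{imt}.

\begin{lemma}\label{width}
Let $A\in\V$. Each $g\in A'$ is a commutator $[x,y]$ in some $\V$-overgroup of
$A$. Each $g\in\gamma_3(A)$ is a commutator $[x,y,z]$ in some $\V$-overgroup
of $A$.
\end{lemma}

\begin{proof}
Let $g\in A'$. In the $\V$-coproduct of $A$ and the free $\V$-group on $x,y$,
put $\rho=[x,y]-g$. We show that the normal closure of $\rho$ meets $A$
trivially. Its elements have the form $t\rho+[\rho,a_0x^iy^j]$ with
$a_0\in A$. Suppose such an element equals $a\in A$. Setting $x=y=e$ gives
$a=-tg-[g,a_0]$, and therefore
\[t[x,y]+i[x,y,x]+j[x,y,y]+[x,y,a_0]=i[g,x]+j[g,y].\]
Killing $A$ shows that the first three terms sum to zero. So $n\mid t$ by
Lemma~\ref{lawlemma}, and $tg=0$. Killing $y$, and then $x$, shows that both
terms on the right vanish. Hence $[x,y,a_0]=0$. Substituting elements of $A$
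for $x$ and $y$, we get $[g,a_0]=0$. Thus $a=e$.

If $g\in\gamma_3(A)$, then $g$ is central and $g^r=e$. Take the direct product
of $A$ and the free $\V$-group on $x,y,z$, and factor out the central subgroup
generated by $g^{-1}[x,y,z]$. This subgroup meets $A$ trivially because
$[x,y,z]$ has order $r$.
\end{proof}

\section{Weak and strong amalgamation}

Let $(A,B;D)$ be an amalgam of $\V$-groups that satisfies \eqref{central}.
Form the abelian group
\[L=A_2\oplus B_2\oplus S\oplus T,\qquad
S=(A_2/A_3)\otimes\bar B,\qquad T=(B_2/B_3)\otimes\bar A.\]
Subscripts $A$ and $B$ indicate the first and second summands. In the formulas
below, $a,x\in A$; $b,y\in B$; $d,f,f'\in D$; $u\in A_2$; and $v\in B_2$. The
groups $S$ and $T$ have exponent dividing $r$. There is a homomorphism
\[\theta\colon L\to M',\qquad u_A\mapsto u,\quad v_B\mapsto v,\quad
u\otimes b\mapsto[u,b],\quad v\otimes a\mapsto[v,a].\]

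We now list the ways in which a power of a mixed commutator can be expressed
in $L$.

\begin{definition}\label{reductions}
Let $q$ be an integer. A \emph{reduction} of the formal expression $q[a,b,x]$
is any of the following elements of $L$:
\begin{itemize}
\item[(T1)] $[d,b]\otimes x$, if $a^q\equiv d$;
\item[(T2)] $[a,d,x]_A$, if $b^q\equiv d$;
\item[(T3)] $[d,b]\otimes a+[a,d]\otimes b$, if $x^q\equiv d$;
\item[(T4)] $q[x,a]\otimes b$, if $s\mid q$.
\end{itemize}
The reductions of $q[b,a,y]$ are the mirror images of these. A
\emph{reduction} of $q[a,b]$ is any of the following:
\begin{itemize}
\item[(D1)] $[d,b]_B+u\otimes b-[f,b]\otimes a-[a,f',a]_A$, if $a^q=du$,
$a^h\equiv f$ and $b^{h'}\equiv f'$ for some integers $h,h'$ with
$h+h'\equiv\binom q2\pmod s$;
\item[(D2)] the negative of a mirror image of (D1);
\item[(D3)] $0$, if $n\mid q$.
\end{itemize}
A \emph{root relation} is the difference of two reductions of the same
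expression. The \emph{basic relations} are the elements
\begin{itemize}
\item[(B1)] $d_A-d_B$, for $d\in D_2$;
\item[(B2)] $d\otimes b-[d,b]_B$, for $d\in D_2$;
\item[(B3)] $u\otimes d-[u,d]_A$, for $d\in D$;
\end{itemize}
and their mirror images. We call root relations and basic relations
\emph{elementary}, and write $\R$ for the subgroup of $L$ that they generate.
\end{definition}

By Proposition~\ref{ids} and \eqref{engel}, $\theta$ sends a reduction of an
expression to the value of that expression in $M$. For (D1) this is the
identity $q[a,b]=[d,b]+[u,b]-\binom q2[a,b,a]$. Hence
$\R\subseteq\ker\theta$. The substance of the criterion is that there are no
further relations.

\begin{proposition}\label{kernel}
If \eqref{central} holds, then $\ker\theta=\R$.
\end{proposition}

\begin{proof}
The amalgam is the directed union of amalgams of three finitely generated
subgroups. These inherit \eqref{central}, and the constructions of $L$, $\R$
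and $M'$ commute with the direct limit. So we may assume that $X$ and $Y$ are
direct sums of cyclic groups. Choose $a_i\in A$ and $b_j\in B$ mapping to
generators of the summands, of orders $\sigma_i$ and $\tau_j$. Write
\[a_i^{\sigma_i}=d_iu_i,\qquad b_j^{\tau_j}=f_jv_j\qquad
(d_i,f_j\in D,\ u_i\in A_2,\ v_j\in B_2).\]
When $\sigma_i$, $\tau_j$, $s$ or $n$ is zero, the relations below that come
from it are to be omitted.

\medskip\noindent\emph{Step 1: a presentation of $W$.}
The $\Z X$-module $I(X)$ is generated by the elements $\epsilon_i=a_i-1$. Its
defining relations are the Fox derivatives of those of $X$, namely
\[\epsilon_i(a_k-1)=\epsilon_k(a_i-1),\qquad
\epsilon_i(1+a_i+\dots+a_i^{\sigma_i-1})=0.\]
Tensoring with the corresponding presentation of $I(Y)$, and making $\bar D$
act trivially, we obtain a presentation of $I(X)\otimes I(Y)$ over $\Lambda$.
Let $W_0$ be the cokernel of the first map in Lemma~\ref{MV}. It follows that
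$W$ is generated over $\Lambda$ by $W_0$ and the elements $c_{ij}=[a_i,b_j]$,
with defining relations
\begin{align}
c_{ij}(d-1)&=[d,b_j](a_i-1)+[a_i,d](b_j-1)\qquad(d\in D),\label{W1}\\
c_{ij}(a_k-1)&=c_{kj}(a_i-1)+[a_i,a_k](b_j-1),\label{W2}\\
c_{ij}(1+a_i+\dots+a_i^{\sigma_i-1})&=[d_i,b_j]+u_i(b_j-1),\label{W3}
\end{align}
and the mirror images of the last two; the mirror image of $c_{ij}$ is
$-c_{ij}$. Indeed, these relations lift those of $I(X)\otimes I(Y)$, and they
hold exactly in $P/P''$. The first two are Jacobi identities, and the third is
the expansion of $[a_i^{\sigma_i},b_j]=[d_iu_i,b_j]$.

\medskip\noindent\emph{Step 2: a presentation of $M'$ as an abelian group.}
We apply \eqref{Mprime}. Since $\Lambda=\Z\bar A\otimes_{\Z\bar D}\Z\bar B$,
we have $A_2\otimes_{\Z\bar A}\Lambda=A_2\otimes_{\Z\bar D}\Z\bar B$. The
ideal $J$ is generated by $n$, $rI(\bar A)$ and $I(\bar A)^2$, which
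annihilate $A_2$, together with $rI(\bar B)$, $I(\bar A)I(\bar B)$ and
$I(\bar B)^2$. Thus reducing this module modulo $J$ gives $A_2\oplus S$ modulo
(B3), with $u(b-1)$ corresponding to $u\otimes b$. The image of
$D_2\otimes\Lambda$ contributes (B1), (B2) and their mirror images. So
$W_0/W_0J$ is the quotient $L_0$ of $L$ by the basic relations.

Next, $\Lambda/I^2=\Z\oplus Q$. The abelian group $Q$ is generated by
$\bar D$, the $a_k$ and the $b_l$, subject to $a_k^{\sigma_k}=d_k$ and
$b_l^{\tau_l}=f_l$. We use \eqref{W1} to eliminate $c_{ij}(d-1)$. This leaves
the generators
\[c_{ij},\qquad c_{ijk}=[a_i,b_j,a_k],\qquad c'_{jil}=[b_j,a_i,b_l].\]
We claim that $M'$ is generated by $L_0$ and these elements, subject to the
following relations and their mirror images:
\begin{itemize}
\item[(I)] $c_{ijk}=c_{kji}+[a_i,a_k]\otimes b_j$.
\item[(II)] The four relations
\begin{align*}
\sigma_ic_{ijk}&=[d_i,b_j]\otimes a_k,&
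\tau_jc_{ijk}&=[a_i,f_j,a_k]_A,\\
\sigma_kc_{ijk}&=[d_k,b_j]\otimes a_i+[a_i,d_k]\otimes b_j,&
s\,c_{ijk}&=s[a_k,a_i]\otimes b_j.
\end{align*}
\item[(III)] $\sigma_ic_{ij}=[d_i,b_j]_B+u_i\otimes b_j-
\binom{\sigma_i}2c_{iji}$, and $n\,c_{ij}=0$.
\item[(IV)] For $a=a_i$, $b=b_j$ and $d\in D$,
\begin{align*}
\sigma_i\bigl([d,b]\otimes a+[a,d]\otimes b\bigr)&=[d_i,b]\otimes d,\\
s\bigl([d,b]\otimes a+[a,d]\otimes b\bigr)&=s[d,a]\otimes b,\\
s[d,b]\otimes a&=s[a,d]\otimes b.
\end{align*}
\end{itemize}
To verify the claim we account for every relation. The relations of $Q$ give
the third relation in (II) and its mirror image. Relation \eqref{W2} gives
(I). The products of \eqref{W1} and \eqref{W2} with $I$ vanish modulo $I^2$.
Relation \eqref{W3} gives the first relation in (III). Its products with
$a_k-1$, $b_l-1$ and $d-1$ give, respectively, the first relation in (II), the
mirror image of the second relation in (II), and the first relation in (IV).
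The ideal $J$ also imposes $nc_{ij}=0$ and $rc_{ijk}=rc'_{jil}=0$; the latter
two follow from the fourth relation in (II), because $s\mid r$.

It remains to impose \eqref{engel} on triples of generators. Triples from
$D\cup\{a_i\}$ or from $D\cup\{b_j\}$ give nothing, since $A,B\in\V$. Up to
mirror image, any other triple consists of some $b_j$ and two elements $a,x$
of $D\cup\{a_i\}$. The relations for all its orderings follow from
$s[a,b_j,x]=s[x,a,b_j]$ and the same equation with $a$ and $x$ exchanged.
These are the fourth relation in (II) and the last two in (IV). The claim is
proved.

The relations (IV) are root relations, for $\sigma_i[a,b,d]$, $s[a,b,d]$ and
$s[d,b,a]$ respectively. As $\R\subseteq\ker\theta$, we may replace $L_0$ by
$\bar L=L/\R$ and discard (IV). We must show that $\bar L$ embeds in the group
defined by (I)--(III).

\medskip\noindent\emph{Step 3: the generators of weight three.}
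Adding $q[a,x]\otimes b$ to a reduction of $q[x,b,a]$ gives a reduction of
$q[a,b,x]$, modulo basic relations. Types (T1) and (T3) are exchanged. Type
(T2) is preserved, by (B3) and the Jacobi identity. Type (T4) is preserved,
because then $r\mid3q$ and so $2q[a,x]\otimes b=q[x,a]\otimes b$.
Consequently (I) makes the relations (II) for $c_{kji}$ equivalent to those
for $c_{ijk}$. We order the indices, keep only the $c_{ijk}$ with $i\leq k$
and the $c'_{jil}$ with $j\leq l$, and discard (I).

Each relation in (II) equates $qc_{ijk}$ with a reduction of
$q[a_i,b_j,a_k]$. Moreover, $\lambda$ times such a reduction is a reduction of
$\lambda q[a_i,b_j,a_k]$. Since all reductions of an expression agree in
$\bar L$, Lemma~\ref{twoterm} applies to each generator. Hence $\bar L$ embeds
in the group $L_1$ obtained by adjoining the $c_{ijk}$ and $c'_{jil}$ subject
to (II). The quotient $L_1/\bar L$ is the direct sum of the cyclic groups that
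they generate, and in it $c_{iji}$ and $c'_{jij}$ both have order
$\gcd(\sigma_i,\tau_j,s)$.

\medskip\noindent\emph{Step 4: the generators of weight two.}
Write (III) and its mirror image as
\[\sigma_ic_{ij}=\alpha_{ij},\qquad\tau_jc_{ij}=\beta_{ij},\qquad nc_{ij}=0,\]
with $\alpha_{ij},\beta_{ij}\in L_1$. The kernel of $L_1\to M'$ consists of
the sums
\begin{equation}\label{kersum}
\sum_{i,j}(\lambda_{ij}\alpha_{ij}-\mu_{ij}\beta_{ij}),\qquad
\lambda_{ij}\sigma_i\equiv\mu_{ij}\tau_j\pmod n.
\end{equation}
Suppose such a sum lies in $\bar L$. Modulo $\bar L$, the elements
$\alpha_{ij}$ and $\beta_{ij}$ all lie in different direct summands. So every
$\lambda_{ij}\alpha_{ij}$ and every $\mu_{ij}\beta_{ij}$ lies in $\bar L$.

Fix $i,j$, drop the subscripts, and put $c=c_{iji}$. We claim that \emph{if
$\lambda\alpha\in\bar L$, then $\lambda\alpha$ is represented by a reduction
of $q[a,b]$, where $q=\lambda\sigma$.} We have $a^q=d^\lambda u'$ with
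$u'\equiv u^\lambda\pmod{A_3}$. In $L_1$,
\[\sigma^2c=\sigma[d,b]\otimes a=[d,b]\otimes d=[d,b,d]_B.\]
Using Proposition~\ref{ids}(b) and
$\binom q2=\lambda\binom\sigma2+\sigma^2\binom\lambda2$, we obtain
\[\lambda\alpha=[d^\lambda,b]_B+u'\otimes b-\tbinom q2c.\]
Thus $\binom q2c\in\bar L$, and $\binom q2\equiv h+h'\pmod s$ for some
multiples $h$ of $\sigma$ and $h'$ of $\tau$. By (II) we have $sc=0$,
$hc=[f,b]\otimes a$ and $h'c=[a,f',a]_A$, for suitable $f\equiv a^h$ and
$f'\equiv b^{h'}$ in $D$. So $\lambda\alpha$ has the form (D1), as claimed.
Likewise $\mu\beta$ has the form (D2) whenever it lies in $\bar L$.

The integers $\lambda$ with $\lambda\alpha\in\bar L$ form an ideal
$\lambda_0\Z$. It is nonzero, since $2\alpha\in\bar L$. Define $\mu_0$
similarly. The congruence in \eqref{kersum} is a linear relation among
$\lambda_0\sigma$, $\mu_0\tau$ and $n$. By Lemma~\ref{twoterm} it is a sum of
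two-term relations. By the claim, each of these contributes to \eqref{kersum}
the difference of two reductions of the same expression $q[a,b]$, which is
zero in $\bar L$. So the sum \eqref{kersum} is zero, and $\bar L$ embeds in
$M'$.
\end{proof}

Call an element of $\R$ \emph{closed} if its components in $S$ and $T$ vanish.
It then has the form $u_A-v_B$ with $u\in A_2$ and $v\in B_2$.

\begin{theorem}[cf.\ Section 2 of \cite{magidin}]\label{main}
Let $\V$ be any subvariety of $\N_3$, and let $(A,B;D)$ be an amalgam of
$\V$-groups. The amalgam is strongly embeddable in $\V$ if and only if
\begin{itemize}
\item[(a)] $A_3\subseteq Z(A)$ and $B_3\subseteq Z(B)$; and
\item[(b)] $u=v\in D$ for every closed element $u_A-v_B$ of $\R$.
\end{itemize}
It is weakly embeddable in $\V$ if and only if {\rm(a)} holds and
\begin{itemize}
\item[(b$'$)] $u=e\Longleftrightarrow v=e$ for every closed element $u_A-v_B$
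of $\R$.
\end{itemize}
\end{theorem}

\begin{proof}
We have seen that (a) is necessary, so assume it. Let $a\in A$ and $b\in B$
have the same image in $M$. By \eqref{abelian}, $a=du$ and $b=dv$ with
$d\in D$, $u\in A_2$ and $v\in B_2$, and we may take $d=e$ if $a=e$ or $b=e$.
By Proposition~\ref{kernel}, $u$ and $v$ have the same image in $M$ if and
only if $u_A-v_B\in\R$. Hence (b$'$) says that $A\to M$ and $B\to M$ are
injective. Condition (b) says that they are injective and that their images
meet in $D$.
\end{proof}

\begin{remark}
The conditions are internal. By the usual test for the vanishing of a tensor,
$\sum_kw_k\otimes b_k=0$ in $S$ if and only if, after appending terms with
$w_k=e$, there are integers $\lambda_{kl}$ and elements $w'_l\in A_2$ with
\[w_k\equiv\prod_l(w'_l)^{\lambda_{kl}}\pmod{A_3}\ \text{ for all }k,\qquad
\prod_kb_k^{\lambda_{kl}}\in B_2\ \text{ for all }l.\]
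So closedness is a system of congruences in $A$ and a system in $B$. As in
class two, the conditions do not depend on $m$.
\end{remark}

\begin{remark}
For two copies of the same group $A$, condition (a) is automatic. The proof
then shows that the dominion of $D$ in $A$ relative to $\V$, which is the
intersection of the two copies in $M$, consists of the products $du$ with
$d\in D$ and $u_A-u_B\in\R$.
\end{remark}

\begin{example}
In Example~\ref{guiding}, the expression $2[a,b,x]$ has the reduction
$y\otimes x$ of type (T1) and the reduction $0$ of type (T3). Also
$y\otimes x-z_A$ is a basic relation. So $z_A$ is a closed element of $\R$,
and (b$'$) fails.
\end{example}

\subsection*{Two special cases}

First let $r=s=1$. Then $S=T=0$, so every element of $\R$ is closed. Condition
(a) says that $D_2$ is central in $A$ and in $B$. The group $\R$ is generated
by (B1), by the elements $[d,b]_B$ with $d\in D\cap A^nA'$ and their mirror
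images, and by
\[[a,f]_A-[d,b]_B\qquad(a^q\equiv d,\ b^q\equiv f).\]
Thus Theorem~\ref{main} asks for $D\cap A^nA'\subseteq Z(B)$ and
$D\cap B^nB'\subseteq Z(A)$, together with Maier's conditions on roots. This
is Magidin's criterion, in the form given in Section~4 of \cite{magidin}.

The criterion also takes a simple form for exponent three.

\begin{corollary}\label{expthree}
An amalgam $(A,B;D)$ of groups of exponent three is strongly embeddable in a
group of exponent three if and only if
\begin{itemize}
\item[(a)] $D\cap B'\subseteq Z_2(A)$ and $D\cap A'\subseteq Z_2(B)$; and
\item[(b)] for all finite families $a_i\in A$, $b_j\in B$, $d_{ij}\in D$ and
$f_j,g_i\in D_2$ such that
\[\prod_i[a_i,d_{ij}]\equiv f_j\pmod{[A_2,A]},\qquad
\prod_j[d_{ij},b_j]\equiv g_i\pmod{[B_2,B]}\]
for all $j$ and $i$ respectively, we have
$\prod_i[g_i,a_i]=\prod_j[f_j,b_j]\in D$.
\end{itemize}
\end{corollary}

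\begin{proof}
Condition (a) is \eqref{central}. In a group of exponent three that contains
the amalgam, \eqref{engel} shows that both products in (b) equal
$\prod_{i,j}[a_i,d_{ij},b_j]$. This gives necessity.

For sufficiency, lift bases of the vector spaces $X$ and $Y$ to elements $a_i$
and $b_j$, and use the presentation in Step~2 above. We may take
$a_i^3=b_j^3=e$ as the power relations. Then (I)--(III) merely define
$c_{ijk}$ and $c'_{jil}$ and impose $3c_{ij}=0$. So $\R$ is generated by the
basic relations and (IV), and (IV) reduces to the elements
$[a_i,d]\otimes b_j-[d,b_j]\otimes a_i$. Since $\bar D$ is a direct summand of
$\bar A$ and of $\bar B$, we may use (B3) and its mirror image to eliminate
the tensors whose second factor is in $\bar D$. A general element of $\R$ then
becomes
\begin{multline*}
d_A-d_B+\sum_{i,j}\bigl([a_i,d_{ij}]\otimes b_j-[d_{ij},b_j]\otimes a_i\bigr)\\
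-\sum_j\bigl(f_j\otimes b_j-[f_j,b_j]_B\bigr)
+\sum_i\bigl(g_i\otimes a_i-[g_i,a_i]_A\bigr),
\end{multline*}
with $d,f_j,g_i\in D_2$. Its tensor components vanish exactly when the
congruences in (b) hold. Now apply Theorem~\ref{main}.
\end{proof}

\section{Finite criteria}

In this section $m>0$, so $\V$ is locally finite. Fix a finite group $B\in\V$
and a subgroup $D$. The factor $A\in\V$ is arbitrary, and \emph{bounded} means
bounded in terms of $\V$ and $B$ alone. Theorem~\ref{main} allows sums of
elementary relations of any length. We show that sums of bounded length
suffice.

\begin{lemma}\label{bounded}
Assume \eqref{central}. The group $Z$ of closed elements of $\R$ is generated
by those of its elements that are sums of a bounded number of elementary
relations.
\end{lemma}

\begin{proof}
Let $\Sigma\subseteq S$ be generated by the tensors $u\otimes d$ with
$d\in D$, and let $\pi\colon L\to(S\oplus T)/\Sigma$ be the projection. Sort
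the elementary relations into families. A family is obtained by fixing the
types involved, the integers $q,h,h'$ modulo $2m$, and the parameters
$b,y,v,d,f,f'$, all of which lie in $B$. The number of families is bounded.
Within a family only $a,x$ (or $u$, in (B3)) vary, and each runs over a coset
of a subgroup containing $A_2$.

We claim that \emph{the image of each nonempty family under $\pi$ is a coset
of a subgroup}. It is enough to show that $\pi$ is an affine function of the
variables. This is evident for the basic relations, for (T1)--(T3), for all
reductions of $q[b,a,y]$, and for (D2) and (D3). A reduction of type (T4) is
bilinear. But if it is paired with one of type (T1), (T2) or (T3), then it
equals $[x,d]\otimes b$, $[x,a]\otimes d$ or $[d,a]\otimes b$ respectively,
and each of these is affine modulo $\Sigma$. Two reductions of type (T4)
cancel.

There remains the term $U(a)=d^{-1}a^q\otimes b$ in (D1). Here $a$ runs over a
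coset $a_0K$, where $x^q\equiv x^h\equiv e$ for all $x\in K$. For
$x_1,x_2\in K$, a computation in the class two group $A/A_3$ gives
\[U(a_0x_1x_2)-U(a_0x_1)-U(a_0x_2)+U(a_0)=\tbinom q2w,\qquad
w=[x_2,x_1]\otimes b.\]
The element $w$ is killed by $q$, by $h$ and by $3s$. Modulo $\Sigma$ it is
also killed by $h'$, since $b^{h'}\equiv f'$. So in $S/\Sigma$ the element
$\binom q2w$ is killed by $2$, because $q\mid2\binom q2$. It is also killed by
$3$, because $\binom q2\equiv h+h'\pmod s$. Hence it vanishes, and the claim
follows.

Choose an element $\rho_0$ in each nonempty family. For $\rho,\rho'$ in that
family, the claim provides $\rho''$ in it with
$\rho+\rho'-\rho_0-\rho''\in\ker\pi$. Since $mL=0$, every element of $\R$ is a
sum of elementary relations. Modulo the four-term expressions just found, the
part of such a sum that comes from one family can be brought to the form
$\rho+t\rho_0$ with $0\leq t<m$. So $\R\cap\ker\pi$ is generated by sums of
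bounded length.

Finally, (B3) is additive in $u$. So the subgroup generated by the relations
(B3) consists of sums of $|D|$ of them, and it projects onto $\Sigma$. We can
therefore make each generator of $\R\cap\ker\pi$ closed by subtracting an
element of this subgroup. The corrected generators, together with the closed
elements of this subgroup, generate $Z$.
\end{proof}

\begin{definition}
A \emph{configuration} is a triple $(H,H_2,H_3)$, where $H$ is a finite
$\V$-group containing $D$, and $H_2,H_3$ are subsets of $H$. An overgroup $A$
of $D$ \emph{contains} the configuration if there is an embedding $H\to A$
that fixes $D$ and sends $H_i$ into $\gamma_i(A)$ for $i=2,3$.
\end{definition}

\begin{theorem}\label{finite}
Let $\V$ be a variety of finite exponent and class at most three, let $B\in\V$
be finite, and let $D\leq B$. There is a finite list of configurations such
that, for every $A\in\V$ containing $D$, the amalgam $(A,B;D)$ is weakly
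embeddable in $\V$ if and only if $A$ contains none of them. The same holds,
with another list, for strong embeddability.
\end{theorem}

\begin{proof}
Suppose that $(A,B;D)$ is not embeddable, in the sense under consideration. We
find a subgroup $H$ with $D\leq H\leq A$ and a bounded number of generators,
such that $(C,B;D)$ is not embeddable for any $C\in\V$ that contains the
configuration $(H,\,H\cap A',\,H\cap\gamma_3(A))$. Since $H$ then has bounded
order, only finitely many configurations arise, and they form the list.

For such a group $C$ we have $D\cap A'\subseteq C'$. So $D_2$, $B_2$ and $B_3$
can only grow when $A$ is replaced by $C$. Also
$H\cap A_2=(H\cap A')(D\cap B')\subseteq C_2$.

If (a) of Theorem~\ref{main} fails, this is witnessed by an element of $D$
together with at most two elements of $A$ or of $B$. Let $H$ be generated by
$D$ and the witnesses from $A$. Then (a) fails for $C$ too.

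Now assume (a). We first find a closed element that violates (b) or (b$'$) and
is a sum of a bounded number of elementary relations. The closed elements that
satisfy (b) form a subgroup, so for (b) this follows from
Lemma~\ref{bounded}. For (b$'$), consider the projection $Z\to B_2$. By
Schreier's lemma its kernel is generated by sums of a bounded number of the
generators in Lemma~\ref{bounded}. If the kernel is nonzero, one of these sums
violates (b$'$). If it is zero, then $|Z|\leq|B|$, and every element of $Z$ is
a sum of at most $|B|$ generators.

Put into $H$ all the elements of $A$ that occur in the chosen sum. Its terms
are then elementary relations for $(C,B;D)$ as well, provided that $(C,B;D)$
satisfies (a), as we may assume. We add further elements to make sure that the
sum remains closed. Write $\bar B$ as a direct sum of cyclic groups
$\langle y_j\rangle$ of orders $t_j$. The component in $S$ is
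$\sum w_j\otimes y_j$ with $w_j\in H\cap A_2$, and its vanishing means that
$w_j\in A_3A_2^{t_j}$ for every $j$. For $d\in D\cap B'$ the map
$x\mapsto[d,x]$ is a homomorphism, by (a). Hence
\[w_j=z\cdot\prod_{d\in D\cap B'}[d,x_d]\cdot w^r(w')^{t_j}\]
for some $z\in\gamma_3(A)$, $x_d\in A$ and $w,w'\in A_2$. Put these elements
into $H$. Similarly, write $B_2/B_3$ as a direct sum of cyclic groups. The
vanishing of the component in $T$ says that boundedly many elements of $H$ are
congruent to prescribed powers of elements of $A$; put the latter into $H$.
The same sum is now closed for $(C,B;D)$, and has the same components $u\in H$
and $v\in B$. So it violates the same condition.
\end{proof}

A group $E\in\V$ is \emph{existentially closed} if every finite system of
equations and inequations over $E$ that has a solution in a $\V$-overgroup has
one in $E$. The variety has a \emph{model companion} if its existentially
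closed groups form an elementary class. The passage from bounded obstructions
to a model companion is standard; we follow \cite{imt}, where the case
$\V=(3,3,3,1)$ of the next result is proved.

\begin{corollary}\label{companion}
Every variety of groups of finite exponent and class at most three has a model
companion.
\end{corollary}

\begin{proof}
Consider the following properties of a group $E\in\V$:
\begin{itemize}
\item[(1)] The commutators $[x,y]$ form a subgroup, and so do the commutators
$[x,y,z]$.
\item[(2)] For each finite $B\in\V$, each $D\leq B$ and each embedding of $D$
in $E$, either the embedding extends to $B$, or $E$ contains a configuration
from the list for weak embeddability.
\end{itemize}
Property (1) is first-order, and makes $E'$ and $\gamma_3(E)$ definable. Given
(1), property (2) is expressed by one sentence for each pair $(B,D)$. An
existentially closed group has (1) by Lemma~\ref{width} and (2) by
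Theorem~\ref{finite}.

Conversely, suppose $E$ has (1) and (2), and that a finite system over $E$ has
a solution in a $\V$-overgroup. Let $D$ be generated by the coefficients, and
let $B$ be generated by $D$ and the solution. These groups are finite, and
$(E,B;D)$ is weakly embeddable. So $E$ contains no configuration from the
list. By (2), $B$ embeds in $E$ over $D$, and the system has a solution in
$E$.
\end{proof}

\section{Higher class}

We now show that Theorem~\ref{finite} and Corollary~\ref{companion} do not
extend beyond class three. Fix $c\geq3$ and a prime $p>c$. Let $R=\Z/p^6\Z$,
and let $\mathcal W_c$ be the variety of groups of class at most $c$ and
exponent dividing $p^6$.

By the Lazard correspondence \cite{lazard}, $\mathcal W_c$ is equivalent to the
variety of Lie $R$-algebras of class at most $c$. Corresponding objects have
the same underlying set and the same lower central series, and the operations
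of each are words in the operations of the other. We work with Lie algebras,
and from now on brackets are Lie brackets.

A $p$-group of class less than $p$ is regular, so its elements of order
dividing $p^6$ form a subgroup. Hence an amalgam of finite
$\mathcal W_c$-groups that is embeddable in $\N_c$ is embeddable in
$\mathcal W_c$.

\subsection*{Subgroups of abelian groups}

A \emph{pair} is an $R$-module $K$ with a submodule $K^\circ$. A morphism of
pairs is a linear map that respects the submodules. The dual of a finite pair
is $K^*=\operatorname{Hom}(K,R)$, with the annihilator of $K^\circ$ as its
submodule. Since $R$ is self-injective, $K^{**}=K$ as pairs.

\begin{lemma}\label{realize}
For every finite pair $K$ there is a finite Lie algebra
$A(K)\in\mathcal W_c$, containing $K$ as an abelian subalgebra, such that:
\begin{itemize}
\item[(a)] $K^\circ\subseteq\gamma_2(A(K))$, and each element of
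$\gamma_i(A(K))$ is a single left-normed bracket of length $i$.
\item[(b)] If $A(K)\subseteq E\in\mathcal W_c$, there is a linear retraction
$\pi\colon E\to K$ with $\pi(\gamma_2(E))\subseteq K^\circ$ and
$\pi(\gamma_3(E))=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $N=K\oplus K^*\oplus Rz$, with $[k,\chi]=\chi(k)z$ for $k\in K$ and
$\chi\in K^*$, and with all other brackets between summands zero. Assign the
weights $1$, $2$, $c-2$, $c-1$, $c$ to $K$, $K^\circ$, $K^*$, $(K^*)^\circ$,
$Rz$ respectively. Let $N_i$ be the sum of those of weight at least $i$. Then
$[N_i,N_j]\subseteq N_{i+j}$ and $N_{c+1}=0$.

We use a standard device to turn this filtration into a lower central series.
Put $\hat N_i=\sum_{j\geq0}N_{i+j}\xi^j\subseteq N[\xi]$. The derivation
$\partial=d/d\xi$ maps $\hat N_i$ onto $\hat N_{i+1}$, because $p>c$. Let
$A(K)=\hat N_1\rtimes R\partial$. Then
$\gamma_i(A(K))=\hat N_i=[\hat N_{i-1},\partial]$ for $i\geq2$, which gives
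(a).

For (b), choose a linear map $\psi\colon E\to R$ with $\psi(z)=1$. Define
$\pi(x)\in K^{**}=K$ by $\chi(\pi(x))=\psi([x,\chi])$. This is the identity on
$K$. The other assertions hold because $(K^*)^\circ\subseteq\gamma_{c-1}(E)$
and $K^*\subseteq\gamma_{c-2}(E)$.
\end{proof}

Our pairs come from Birkhoff's family of subgroups of an abelian group of type
$(6,4,2)$ \cite{birkhoff}, with the parameter replaced by an operator; see
\cite{rs} for the representation theory behind it. For an $R[t]$-module $U$,
put
\begin{align*}
G(U)&=U\oplus U/p^4U\oplus U/p^2U,\\
G(U)^\circ&=\{(p^2w,\ pw+p^2w',\ w+ptw')\mid w,w'\in U\}.
\end{align*}
This is a functor from $R[t]$-modules to pairs, and it commutes with
ultraproducts. For $k\geq0$ let
\[U_k=R[t]/(t^{k+1}),\qquad G_k=G(U_k),\qquad g_k=(p^5t^k,0,0)\in G_k.\]
Fix a nonprincipal ultrafilter on the positive integers, and write $\prod^*$
for the ultraproduct over $k$.

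\begin{lemma}\label{birk}
\begin{itemize}
\item[(a)] If $l<k$, then every morphism $G_k\to G_l$ kills $g_k$.
\item[(b)] There is a morphism $\varphi\colon\prod^*G_k\to\prod^*G_{k-1}$ that
takes $(g_k)$ to $(g_{k-1})$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Write the morphism as a $3\times3$ matrix. Its diagonal entries induce
linear maps $\alpha_1,\alpha_2,\alpha_3\colon U_k/pU_k\to U_l/pU_l$. By
comparing orders, the entries from the second summand to the first, from the
third to the first, and from the third to the second take values divisible by
$p^2$, $p^4$ and $p^2$ respectively.

The image of $(p^2w,pw,w)$ is therefore congruent to
$(p^2\alpha_1w,\,p\alpha_2w,\,\alpha_3w)$ modulo $(p^3,p^2,p)$. It lies in
$G_l^\circ$, so $\alpha_1=\alpha_2=\alpha_3$. Call this map $\alpha$.

The image of $(0,p^2w,ptw)$ is congruent to $(0,\,p^2\alpha w,\,p\alpha tw)$
modulo $(p^4,p^3,p^2)$. Write it as $(p^2w_1,\,pw_1+p^2w_1',\,w_1+ptw_1')$.
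The first coordinate gives $w_1\in p^2U_l$. The other two then give
$w_1'\equiv\alpha w$ and $tw_1'\equiv\alpha tw$ modulo $p$. Thus $\alpha$
commutes with $t$. Hence $\alpha(t^k)=t^k\alpha(1)=0$, and the image
$(p^5\alpha(t^k),0,0)$ of $g_k$ is zero.

(b) Let $F$ be the free $R$-module on $\epsilon_0,\epsilon_1,\dots$, with
$t\epsilon_0=0$ and $t\epsilon_j=\epsilon_{j-1}$. It is the $t$-power torsion
submodule of the injective $R[t]$-module $\operatorname{Hom}_R(R[t],R)$. Since
$R[t]$ is Noetherian, $F$ is injective. It embeds in $\prod^*U_k$ by
$\epsilon_j\mapsto(t^{k-j})$, and in $\prod^*U_{k-1}$ by
$\epsilon_j\mapsto(t^{k-1-j})$. Compose a retraction for the first embedding
with the second embedding, and apply $G$.
\end{proof}

These pairs already show a difference between class two and class three.

\begin{proposition}\label{infinite}
For $p>3$, the cyclic group $D$ of order $p$ has infinitely many finite
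overgroups in $\mathcal W_3$, no two of which form an amalgam over $D$ that is
weakly embeddable in $\N_3$.
\end{proposition}

\begin{proof}
Take $c=3$ and the groups $A(G_k)$, with $D=\langle g_k\rangle$. Suppose
$E\in\mathcal W_3$ contains $A(G_k)$ and $A(G_l)$, with $l<k$ and $g_k=g_l$.
The retraction $E\to G_l$ of Lemma~\ref{realize} restricts to a morphism
$G_k\to G_l$ that takes $g_k$ to $g_l\neq0$. This contradicts
Lemma~\ref{birk}(a).
\end{proof}

\begin{remark}
So the lists in Theorem~\ref{finite} must depend on $B$: they cannot all be
drawn from one finite set that depends only on $\V$ and $D$. Otherwise two of
the groups $A(G_k)$ would contain the same members of that set, and would
amalgamate. The proposition also shows that the model companion of
$\mathcal W_3$ has infinitely many $1$-types. Unlike those in \cite{maierp},
it is not $\aleph_0$-categorical.
\end{remark}

\subsection*{Failure of finite criteria}

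\begin{theorem}\label{nogo}
Let $c\geq4$, and let $p>c$ be prime. There are a finite group
$B\in\mathcal W_c$ and a subgroup $D\cong\Z/p\Z\times\Z/p^6\Z$ with the
following property. No first-order sentence, in the language of groups with
constants for $D$ and predicates for the terms of the lower central series,
holds in exactly those $\mathcal W_c$-overgroups $A$ of $D$ for which
$(A,B;D)$ is weakly embeddable in $\mathcal W_c$. The same is true for strong
embeddability, and for weak or strong embeddability in $\N_c$.

Moreover, $\mathcal W_c$ has no model companion.
\end{theorem}

\begin{proof}
For $k\geq1$ let $K_k=G_k\oplus G_{k-1}^*$. Let $h_k\in G_{k-1}^*$ take an
element to the coefficient of $t^{k-1}$ in its first coordinate, so that
$h_k(g_{k-1})=p^5$. We identify all the subalgebras $\langle g_k,h_k\rangle$
with one abelian algebra $D=\langle g,h\rangle\cong\Z/p\Z\oplus R$. Let
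$E_k\in\mathcal W_c$ be any algebra that contains $A(K_k)$, and put
$E=\prod^*E_k$.

\medskip\noindent\emph{Claim 1. In $E_k$ we have $[x,g,h]=0$ for all
$x\in\gamma_{c-3}(E_k)$.}

Let $\psi\colon E_k\to R$ be linear. The bilinear form
$(u,\chi)\mapsto\psi([x,u,\chi])$ on $G_k\times G_{k-1}^*$ vanishes on
$G_k^\circ\times(G_{k-1}^*)^\circ$, because both of these submodules lie in
$\gamma_2(E_k)$. By duality it is given by a morphism $G_k\to G_{k-1}$. This
morphism kills $g_k$, by Lemma~\ref{birk}(a). Since $\psi$ was arbitrary, the
claim follows.

\medskip\noindent\emph{Claim 2. There are $\hat E\in\mathcal W_c$ containing
$E$, elements $y,\omega\in\hat E$ with
\begin{equation}\label{witness}
[y,\underbrace{\omega,\dots,\omega}_{c-4},g,h]\neq0,
\end{equation}
and a retraction $\hat E\to E$ that kills $y$ and $\omega$.}

The retractions of Lemma~\ref{realize}(b) give linear maps
$\pi'\colon E\to\prod^*G_k$ and $\pi''\colon E\to\prod^*G_{k-1}^*$. Evaluation
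is a pairing between $\prod^*G_{k-1}$ and $\prod^*G_{k-1}^*$, with values in
$\prod^*R=R$. With $\varphi$ as in Lemma~\ref{birk}(b), put
\[\beta(u,v)=\langle\varphi\pi'u,\pi''v\rangle+\langle\varphi\pi'v,\pi''u\rangle.\]
This is a symmetric bilinear form on $E$. It vanishes on
$\gamma_3(E)\times E$ and on $\gamma_2(E)\times\gamma_2(E)$, and
$\beta(g,h)=p^5\neq0$.

Let $\mathcal U$ be the tensor algebra of $E$ over $R$, modulo the ideal
generated by all $uv-vu-[u,v]$ and all tensors of degree four. Define a linear
form $\lambda$ on the tensor algebra to be zero outside degrees two and three,
and put
\[\lambda(uv)=\beta(u,v),\qquad
\lambda(uvw)=\tfrac12\bigl(\beta([u,v],w)+\beta([u,w],v)+\beta(u,[v,w])\bigr).\]
The symmetry of $\beta$ gives
\[\lambda(uv-vu)=0,\qquad\lambda(uvw-vuw)=\beta([u,v],w),\qquad
\lambda(uvw-uwv)=\beta(u,[v,w]).\]
Also $\lambda(uvw)=0$ if one of $u,v,w$ lies in $\gamma_2(E)$. So $\lambda$
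vanishes on the ideal, and therefore $gh\neq0$ in $\mathcal U$.

Now $\mathcal M=\mathcal U[\omega]/(\omega^{c-3})$ is a right module for the
Lie algebra $E\oplus R\omega$, in which $\omega$ is central. A product of $c$
operators from $E\cup\{\omega\}$ has at least four factors from $E$ or at
least $c-3$ factors $\omega$, and so acts as zero. Hence
$\hat E=\mathcal M\rtimes(E\oplus R\omega)$ lies in $\mathcal W_c$. Take
$y=1\in\mathcal M$. The left side of \eqref{witness} is
$\omega^{c-4}gh\neq0$, and the projection onto $E$ is the required retraction.
This proves Claim~2.

\medskip
First take $E_k=A(K_k)$, and let $B$ be the subalgebra of $\hat E$ generated
by $g,h,y,\omega$. It is finite. The retraction maps $B$ onto $D$, so
$B\cap E=D$, and $(E,B;D)$ is strongly embeddable in $\mathcal W_c$. On the
other hand, Claim~1 applies to every algebra in $\mathcal W_c$ that contains
$A(K_k)$, and no such algebra can satisfy \eqref{witness}. So $(A(K_k),B;D)$
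is not weakly embeddable in $\mathcal W_c$, and hence not in $\N_c$. By
Lemma~\ref{realize}(a), $\gamma_i(E)=\prod^*\gamma_i(A(K_k))$ for all $i$.
Thus $E$ is the ultraproduct of the $A(K_k)$ in the expanded language. By
\L o\'s's theorem, a sentence that fails in every $A(K_k)$ fails in $E$. This
proves the assertions about embeddability.

Next take each $E_k$ to be existentially closed in $\mathcal W_c$. By Claim~1
and \L o\'s's theorem, the inequation \eqref{witness} in the unknowns
$y,\omega$ has no solution in $E$. By Claim~2 it has one in $\hat E$. So the
existentially closed groups of $\mathcal W_c$ are not closed under
ultraproducts, and do not form an elementary class.
\end{proof}

\begin{remark}
The conditions of Maier and Magidin quantify over integer exponents as well as
over elements. In $\mathcal W_c$ only finitely many exponents matter, so
Theorem~\ref{nogo} excludes conditions of that form for $\N_c$ when $c\geq4$.
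It does not exclude a criterion that involves an unbounded number of elements
of $A$ even when $B$ is fixed, and we do not give such a criterion here.
\end{remark}

Takeuchi has conjectured that the variety of all groups of exponent $m$ has a
model companion exactly when it is locally finite \cite{imt}.
Theorem~\ref{nogo} does not decide this, but it shows that local finiteness is
not sufficient for general varieties of groups. Our construction needs
exponent $p^6$, whereas exponent $p$ is covered by \cite{maierp}. This leaves
the following question.

\begin{question}
Let $p>c\geq4$ and $2\leq k\leq5$. For which $c$ and $k$ does the variety of
groups of class at most $c$ and exponent dividing $p^k$ have a model
companion?
\end{question}

\begin{thebibliography}{99}

\bibitem{birkhoff}
G.~Birkhoff, \emph{Subgroups of abelian groups}, Proc. London Math. Soc. (2)
\textbf{38} (1935), 385--401.

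\bibitem{brown}
K.~S. Brown, \emph{Cohomology of groups}, Graduate Texts in Mathematics,
vol.~87, Springer, 1982.

\bibitem{dmrs1}
C.~d'Elb\'ee, I.~M\"uller, N.~Ramsey and D.~Siniora, \emph{Model-theoretic
properties of nilpotent groups and Lie algebras}, J. Algebra \textbf{662}
(2025), 640--701.

\bibitem{dmrs2}
C.~d'Elb\'ee, I.~M\"uller, N.~Ramsey and D.~Siniora, \emph{Shirshov's
amalgamated free product and generic nilpotent groups}, arXiv:2609.05789.

\bibitem{imt}
Y.~Ishida, R.~Mizuno and K.~Takeuchi, \emph{Existence of a model companion for
groups of exponent $3$}, arXiv:2609.30061.

\bibitem{jonsson}
B.~J\'onsson, \emph{Varieties of groups of nilpotency three}, Notices Amer.
Math. Soc. \textbf{13} (1966), 488.

\bibitem{lazard}
M.~Lazard, \emph{Sur les groupes nilpotents et les anneaux de Lie}, Ann. Sci.
\'Ecole Norm. Sup. (3) \textbf{71} (1954), 101--190.

\bibitem{magidin}
A.~Magidin, \emph{Amalgams of nilpotent groups of class two}, J. Algebra
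\textbf{274} (2004), 1--63. Section numbers refer to arXiv:math/0105233.

\bibitem{maier1}
B.~J. Maier, \emph{Amalgame nilpotenter Gruppen der Klasse zwei}, Publ. Math.
Debrecen \textbf{31}, 57--70.

\bibitem{maier2}
B.~J. Maier, \emph{Amalgame nilpotenter Gruppen der Klasse zwei II}, Publ.
Math. Debrecen \textbf{33} (1986), 43--52.

\bibitem{maier3}
B.~J. Maier, \emph{Amalgams of torsion-free nilpotent groups of class three},
Rend. Sem. Mat. Univ. Padova \textbf{72} (1984), 231--247.

\bibitem{maierp}
B.~J. Maier, \emph{On nilpotent groups of exponent $p$}, J. Algebra
\textbf{127} (1989), 279--289.

\bibitem{rem}
V.~N. Remeslennikov, \emph{Two remarks on 3-step nilpotent groups}, Algebra i
Logika (1965), no.~2, 59--65 (Russian).

\bibitem{rs}
C.~M. Ringel and M.~Schmidmeier, \emph{Invariant subspaces of nilpotent linear
operators. I}, J. Reine Angew. Math. \textbf{614} (2008), 1--52.

\bibitem{sw}
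D.~Saracino and C.~Wood, \emph{Periodic existentially closed nilpotent
groups}, J. Algebra \textbf{58} (1979), 189--207.

\bibitem{wiegold}
J.~Wiegold, \emph{Nilpotent products of groups with amalgamations}, Publ.
Math. Debrecen \textbf{6} (1959), 131--168.

\end{thebibliography}

\end{document}
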